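\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{A Short Construction of the Convex Peano Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\underline{Abstract.}
Peano's curve of 1890 maps an interval continuously onto a square. In 2024
Paszkiewicz proved that every compact convex set in the plane can be filled by a
curve under which all intervals have convex images. We give a short,
self-contained proof of his theorem. It rests on a partition of unity and two
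identities for unions and intersections, and it works in every dimension.

\medskip
\noindent\underline{Classification:} 52A10, 52A20, 52A07

\section{Introduction}

\subsection{Main result}

The curve of Peano \cite{Peano} fills a square, but the part of the square that
it covers during a given interval of time is usually not convex. This paper is
about curves for which that part is always convex.

\begin{df}
A \underline{convex Peano curve} filling a set $\TT$ is a continuous surjection
$f\colon[0,1]\to\TT$ such that $f(J)$ is convex for every interval
$J\subset[0,1]$, whether closed, open or half-open.
\end{df}

\begin{main}\label{A}
Every non-empty compact convex set $\TT\subset\R^d$ is filled by a convex Peano
curve $f$. If $\inte\TT\neq\emptyset$, then $f$ can be chosen so that
$\inte f(J)\neq\emptyset$ for every non-degenerate interval $J\subset[0,1]$.
\end{main}

The case $d=2$ is the main theorem of Paszkiewicz \cite{Pa}. We allow any $d$
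because the proof is the same.

\subsection{Relation to earlier work}

Pach and Rogers \cite{PR} attribute the question to Mihalik and Wieczorek; see
also \cite[Problem A37]{CFG}. Plane-filling curves with convex initial images
$f([0,u])$ were found by Pach and Rogers and, independently, by Vince and Wilson
\cite{VW}. Bochi and Milet \cite{BM} made the boundaries of these images smooth.
The only previous solution of the full problem that we know of is \cite{Pa}.

We keep several ideas of \cite{Pa}. The curve is a limit of finite sequences of
convex sets, called populations. The boundaries of these sets are kept curved
inside $\TT$. The sets are narrowed in one coordinate at a time, by a curved
strip moving back and forth, and this requires neighbouring sets to differ only
by small pieces. Our Lemma~\ref{grow} plays the role of the nets of \cite{Pa}.
Its proof, by thin layers and smooth cut-offs, is akin to the slicing and
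bipartition of lunes in \cite{BM}.

The simplification comes from Lemma~\ref{insert}. In \cite{Pa} the small pieces
are carried through the induction. They must satisfy a consistency relation, and
to preserve it equal pieces of different sets must be subdivided in the same way.
This is the purpose of the souls, dusts, anti-dusts and stations of that paper.
Lemma~\ref{insert} produces the small pieces afresh at each stage, from the
observation that the unions of consecutive terms ending at a given place are
nested. The induction then carries one condition only: each union of consecutive
terms is a sublevel set of a strongly convex function. No constants pass from one
stage to the next, and no plane geometry is used.

Paszkiewicz also asks which subsets of linear topological spaces are filled by
convex Peano curves, and whether a curve of this kind defined on $[0,1)$ can fill
the whole plane. Two corollaries at the end answer the first question for locally
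convex spaces, and the second in the affirmative.

\subsection{Notation}

The Euclidean norm is $\|\cdot\|$, and
$A\triangle B=(A\setminus B)\cup(B\setminus A)$. Let $\K=(K_1,\dots,K_n)$ be a
finite sequence of compact sets. Empty and repeated terms are allowed.
\begin{itemize}
\item A \emph{run} of $\K$ is a sequence $(K_h,\dots,K_j)$ of consecutive terms,
$h\le j$. Its union is denoted by $K_{[h,j]}$.
\item $\K$ is a \emph{population} if the union of every run is convex. Unlike
\cite{Pa}, we do not require non-empty interiors.
\item A \emph{refinement} of $\K$ is obtained by replacing each term $K_i$ with a
finite sequence of compact sets whose union is $K_i$, called the \emph{block} of
$K_i$. A refinement of a refinement of $\K$ is a refinement of $\K$.
\item The \emph{mesh} of $\K$ is the largest diameter of its terms.
\end{itemize}

\subsection{Plan of the paper}

Section 2 obtains the curve from a sequence of finer and finer populations.
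Section 3 builds such a sequence, which \cite{Pa} calls the Fundamental
Construction. Two operations alternate there: the first makes the differences
between neighbouring terms narrow, and the second makes the terms themselves
narrow. No result of \cite{Pa} is used.

\section{From populations to the curve: a conditional proof}
\setcounter{thm}{0}

\begin{thm}\label{limit}
Let $\TT\subset\R^d$ be compact and convex, with $\inte\TT\ne\emptyset$. Suppose
that $\K^0=(\TT),\K^1,\K^2,\dots$ are populations, each refining the preceding
one, whose meshes $\mu_n$ tend to $0$. Then the conclusions of Theorem~\ref{A}
hold for $\TT$.
\end{thm}

\begin{proof}
\textbf{Step I.} \emph{We may assume that all terms have non-empty interior.}

Suppose that a convex set $C$ with non-empty interior is a finite union of
compact sets. Those with empty interior have a nowhere dense union. The union of
the others is therefore closed and dense in $C$, so it equals $C$.

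Now delete all terms with empty interior from every $\K^n$. By this remark, the
union of a run containing a surviving term does not change. In particular each
surviving term is still the union of its block, while the block of a deleted term
disappears. So the hypotheses are preserved.

\medskip
\textbf{Step II.} \emph{Definition and continuity of $f$.}

Assign the interval $[0,1]$ to the only term of $\K^0$. If a term of $\K^n$ has
been assigned the interval $I$ and its block has $r$ terms, cut $I$ into $r$
equal closed intervals and assign them to these terms in order. For a closed
interval $J\subset[0,1]$, possibly a single point, let $F_n(J)$ be the union of
the terms of $\K^n$ whose intervals meet $J$. These terms form a run. Hence
$F_n(J)$ is non-empty, compact and convex. Also $F_{n+1}(J)\subset F_n(J)$.

For a point $u$, the set $F_n(u)$ is a connected union of at most two terms, so
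its diameter is at most $2\mu_n$. Let $f(u)$ be the only point of
$\bigcap_nF_n(u)$. Given $n$, we have $F_n(v)\subset F_n(u)$ for all $v$ close
enough to $u$, and then $\|f(v)-f(u)\|\le2\mu_n$. Thus $f$ is continuous.

\medskip
\textbf{Step III.} \emph{$f$ is a convex Peano curve filling $\TT$.}

For a closed interval $J$, the set $F_n(J)=\bigcup_{u\in J}F_n(u)$ contains the
compact set $f(J)$ and lies within distance $2\mu_n$ of it. Therefore
\[
f(J)=\bigcap_nF_n(J).
\]
This set is convex, and for $J=[0,1]$ it equals $\TT$. Any other interval is an
increasing union of closed intervals, so its image is convex too.

\medskip
\textbf{Step IV.} \emph{Non-degenerate intervals have images with interior points.}

Every term has positive diameter and $\mu_n\to0$, so every assigned interval is
cut into at least two equal parts at some later stage. Hence the greatest length
of an interval of stage $n$ tends to $0$. A non-degenerate interval $J$ therefore
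contains the interval $I$ of some term $K$. Since $K\subset F_n(I)$ for all $n$,
we get $K\subset f(I)\subset f(J)$.
\end{proof}

\section{The Fundamental Construction}

In Sections 3.1--3.3 we fix a non-empty compact convex subset $\TT$ of the closed
unit ball of $\R^d$, one of the coordinate functions $\xi\colon\TT\to[-1,1]$, and
an integer $m\ge1$.

\subsection{Round sets and windows}

A flat side of a convex set cannot be pushed outwards in just one small place
without losing convexity. We therefore work with the following sets.

\begin{df}
A continuous function $g\colon\TT\to\R$ is \underline{strongly convex} if
$g(x)-c\|x\|^2$ is convex for some $c>0$. A set is \underline{round} if it equals
$\{x\in\TT: g(x)\le0\}$ for such a function $g$. A finite sequence of sets is a
\underline{round population} if the union of every run is round.
\end{df}

Round sets are compact and convex. The set $\TT$ is round, by taking
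$g(x)=\|x\|^2-1$. The intersection of two round sets is round, because the
maximum of two strongly convex functions is strongly convex. A \emph{round
refinement} means a refinement which is a round population.

For integers $s$ with $-m\le s\le m$, define the \emph{windows}
\[
W_s=\bigl\{x\in\TT:\ \dist\bigl(m\xi(x),[s-1,s+1]\bigr)+\|x\|^2-1\le0\bigr\}.
\]
The union $W_s\cup\dots\cup W_t$ is given by the same formula with the interval
$[s-1,t+1]$. The distance to an interval is a convex function, so
$(W_{-m},\dots,W_m)$ is a round population. Since $\|x\|\le1$ on $\TT$,
\begin{equation}\label{width}
\{x\in\TT:|m\xi(x)-s|\le1\}\subset W_s\subset\{x\in\TT:|m\xi(x)-s|\le2\}.
\end{equation}
In particular the windows cover $\TT$.
\begin{itemize}
\item A set is \emph{narrow} if it is contained in a single window. On such a set
$\xi$ varies by at most $4/m$.
\item A \emph{slow chain} from $A$ to $B$ is a sequence of round sets
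$A=Z_0\subset Z_1\subset\dots\subset Z_N=B$ in which every difference
$Z_k\setminus Z_{k-1}$ is narrow.
\end{itemize}

\subsection{Populations with narrow differences}

\begin{thm}\label{differences}
Every round population has a round refinement in which the symmetric difference
of any two neighbouring terms is narrow.
\end{thm}

We first treat two nested sets.

\begin{lem}\label{grow}
If $A\subset B$ are round, then there is a slow chain from $A$ to $B$.
\end{lem}

\begin{proof}
Take a smooth non-decreasing function $\theta$ which is $0$ on $(-\infty,0]$ and
$1$ on $[1,\infty)$. For $-m\le s\le m$ and $t\in[-1,1]$ put
\[
\varphi_s(t)=\theta(mt-s+1)-\theta(mt-s).
\]
These functions are non-negative and their sum is $1$. By \eqref{width},
$\varphi_s(\xi(x))=0$ for $x\in\TT\setminus W_s$. Let $\sigma_k$ be the sum of
the first $k$ terms of the periodic sequence
\[
\varphi_{-m},\dots,\varphi_m,\ \varphi_{-m},\dots,\varphi_m,\ \dots
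\]
Then $0=\sigma_0\le\sigma_1\le\cdots$ and $\sigma_{k+2m+1}=\sigma_k+1$. Hence
$\sigma_k\to\infty$ uniformly, and there is one constant $M>0$ with
$|\sigma_k''|\le M$ for all $k$.

Write $A=\{x\in\TT:g(x)\le0\}$, where $g$ is continuous, $c>0$ and
$g(x)-c\|x\|^2$ is convex. Put $\delta=c/M$. The function
$\frac c2\|x\|^2-\delta\sigma_k(\xi(x))$ is convex, since its second derivative
in any unit direction is at least $c-\delta M=0$. So
$g(x)-\delta\sigma_k(\xi(x))$ is strongly convex, with constant $c/2$, and the
sets
\[
Z_k=B\cap\{x\in\TT: g(x)\le\delta\sigma_k(\xi(x))\}
\]
are round. They increase from $Z_0=A$, and $Z_k=B$ for large $k$ because $g$ is
bounded. Finally, if $\sigma_k-\sigma_{k-1}=\varphi_s$, then
$Z_k\setminus Z_{k-1}\subset W_s$.
\end{proof}

The next lemma is the key step. It inserts slow chains into a round population
while keeping the union of every run round.

\begin{lem}\label{insert}
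Every round population $(K_1,\dots,K_n)$ has a round refinement in which the
block of $K_1$ is $(K_1)$ and, for $i\ge2$, the block of $K_i$ is a slow chain
from $K_{i-1}\cap K_i$ to $K_i$.
\end{lem}

\begin{proof}
For each $i\ge2$ consider the nested round sets
\[
K_{i-1}=K_{[i-1,i-1]}\subset K_{[i-2,i-1]}\subset\dots\subset K_{[1,i-1]}\subset\TT .
\]
Apply Lemma~\ref{grow} to each inclusion and concatenate the results. This gives
a slow chain $Z_0\subset\dots\subset Z_N$ from $K_{i-1}$ to $\TT$, depending on
$i$, which has every $K_{[h,i-1]}$ with $h<i$ among its terms. Let the block of
$K_i$ be
\[
(K_i\cap Z_0,\ \dots,\ K_i\cap Z_N).
\]
It is a slow chain from $K_{i-1}\cap K_i$ to $K_i$.

Consider a run of the refined sequence. If it lies in one block, its union is its
last term, which is round. Otherwise it begins in the block of some $K_h$ and
ends with a term $K_i\cap Z_k$, where $h<i$. It then contains the last terms
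$K_h,\dots,K_{i-1}$ of the earlier blocks that it meets. So its union is
$U\cup(K_i\cap Z_k)$, where $U=K_{[h,i-1]}$. The sets $U$ and $Z_k$ belong to the
same chain, so one contains the other, and
\[
U\cup(K_i\cap Z_k)=
\begin{cases}
U&\text{if }Z_k\subset U,\\
K_{[h,i]}\cap Z_k&\text{if }U\subset Z_k.
\end{cases}
\]
In both cases the union is round.
\end{proof}

\begin{proof}[Proof of Theorem \ref{differences}]
Lemma~\ref{insert} gives a round refinement $(L_1,\dots,L_r)$ in which every
difference $L_{j+1}\setminus L_j$ is narrow; where two blocks meet, this
difference is empty. Apply the lemma again, to the round population
$(L_r,\dots,L_1)$, and reverse the result. This keeps $L_r$ and replaces each
other $L_j$ with a sequence decreasing from $L_j$ to $L_j\cap L_{j+1}$ by narrow
differences. Where two of the new blocks meet, the symmetric difference is
\[
(L_j\cap L_{j+1})\triangle L_{j+1}=L_{j+1}\setminus L_j,
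\]
which is narrow as well.
\end{proof}

\subsection{Populations with narrow terms}

\begin{thm}\label{terms}
Every round population has a round refinement all of whose terms are narrow.
\end{thm}

\begin{proof}
We sweep each term with the windows, and pass to the next term at a window which
covers the difference between the two.

Let $(K_1,\dots,K_n)$ be the population. By Theorem~\ref{differences} we may
assume that there are indices $s_i$ with
\[
K_i\triangle K_{i+1}\subset W_{s_i}\qquad(1\le i<n).
\]
Put $s_0=s_n=0$. For each $i\in\{1,\dots,n\}$ choose a finite walk in
$\{-m,\dots,m\}$, with steps $\pm1$, which starts at $s_{i-1}$, visits every
index and ends at $s_i$. Let the block of $K_i$ consist of the sets
$K_i\cap W_s$, with $s$ following this walk. These sets are narrow and their
union is $K_i$.

Consider a run of the refined sequence, and let $K_h,\dots,K_j$ be the terms
whose blocks it meets. Along the run the index $s$ changes by at most $1$ at a
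time. The windows used are therefore consecutive, and their union $V$ is round.
It suffices to show that the union $R$ of the run satisfies
\[
R=K_{[h,j]}\cap V .
\]
The inclusion $\subset$ is clear. Conversely, let $x\in K_{[h,j]}\cap V$.

If $x$ lies in all of $K_h,\dots,K_j$, take a term of the run whose window
contains $x$. This term contains $x$.

Otherwise $x$ lies in some but not all of these sets. Then
$x\in K_i\triangle K_{i+1}\subset W_{s_i}$ for some $i$ with $h\le i<j$. The run
passes from the block of $K_i$ to that of $K_{i+1}$, so it includes both
$K_i\cap W_{s_i}$ and $K_{i+1}\cap W_{s_i}$. One of these two terms contains $x$.
\end{proof}

\subsection{Existence of the curve and two consequences}

\begin{main}\label{B}
For every non-empty compact convex set $\TT\subset\R^d$ there are populations
$\K^0=(\TT),\K^1,\K^2,\dots$, each refining the preceding one, whose meshes tend
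to $0$.
\end{main}

\begin{proof}
After scaling, $\TT$ lies in the unit ball, and $\K^0$ is a round population.
Roundness does not depend on $\xi$ or $m$. So, given a round population
$\K^{n-1}$, we can apply Theorem~\ref{terms} $d$ times in succession, with $m=n$
and with each coordinate in turn as $\xi$. The result is a round refinement
$\K^n$ of mesh at most $4\sqrt d/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\inte\TT\ne\emptyset$, combine Theorems \ref{B} and \ref{limit}. If $\TT$ is
a point, take a constant curve. In the remaining case apply the first case in the
affine hull of $\TT$, where $\TT$ has non-empty interior.
\end{proof}

The proof of the main theorem is now complete. We close with the two questions
from Section 1.2.

\begin{cor}
A subset $\TT$ of a real Hausdorff locally convex space is filled by a convex
Peano curve if and only if it is non-empty, compact, convex and metrizable.
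\end{cor}

\begin{proof}
The conditions are necessary, since a Hausdorff continuous image of $[0,1]$ is
compact and metrizable.

For the converse we use the classical embedding in $\ell^2$. The complement of
the diagonal in $\TT\times\TT$ is a Lindel\"of space, so countably many
continuous linear functionals $\Lambda_1,\Lambda_2,\dots$ separate the points of
$\TT$. Scale them so that $|\Lambda_k|\le2^{-k}$ on $\TT$. Then
$x\mapsto(\Lambda_k(x))_k$ is an affine homeomorphism of $\TT$ onto a subset of
the unit ball of $\ell^2$, with which we identify $\TT$.

Sections 3.1--3.3 hold word for word in $\ell^2$. To obtain $\K^n$ from
$\K^{n-1}$, apply Theorem~\ref{terms} with $m=n$ to each of the first $n$
coordinates. The meshes satisfy $\mu_n^2\le16/n+\sum_{k>n}4^{1-k}\to0$. Delete
the empty terms and follow Steps II and III of the proof of Theorem~\ref{limit},
which use neither interior points nor the dimension.
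\end{proof}

\begin{cor}
For every $d\ge1$ there is a continuous surjection $[0,1)\to\R^d$ under which
every interval has a convex image.
\end{cor}

\begin{proof}
Let $f$ be the curve of Theorem~\ref{A} for a closed ball
$\TT\subset\R^{d+2}$. Place the origin at a boundary point of $\TT$ other than
$f(0)$, and let $b>0$ be the first time with $f(b)=0$. The convex set
$C=f([0,b])$ has non-empty interior, and $f([0,b))=C\setminus\{0\}$.

The open convex cone $G=\bigcup_{\lambda>0}\lambda\inte C$ does not contain $0$.
Its boundary is locally the graph of a convex function, and a convex function on
an open set is differentiable almost everywhere \cite[Theorem 25.5]{Ro}. So $G$
has a unique supporting hyperplane at some boundary point $v\ne0$. Write it as
$\{\ell=0\}$, with $\ell$ linear and positive on $G$. Then
\begin{equation}\label{cone}
G+\R v=\{\ell>0\}.
\end{equation}
Indeed, for a point $w$ outside the open convex cone $G+\R v$ there is a linear
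functional which is positive on this cone and non-positive at $w$. It vanishes at
$v$, so by uniqueness it is a positive multiple of $\ell$. Thus $\ell(w)\le0$.

We claim that $\ell>0$ on $C\setminus\{0\}$. We know that $\ell\ge0$ on $C$, so
suppose that $\ell(q)=0$ with $0\ne q\in C$. The hyperplane $\{\ell=0\}$ then
contains two points of the ball, so $\ell$ takes negative values on $\TT$. Let
$a=\inf\{u:\ell(f(u))<0\}$, so that $b\le a<1$. For $a<u\le1$ the convex set
$f([0,u])$ contains $0$, $q$ and a point $z$ with $\ell(z)<0$. The half-open
segments $(0,z]$ and $(q,z]$ lie in $\{\ell<0\}$, hence in $f([a,u])$. This
closed set therefore contains $0$ and $q$. Letting $u\to a$ gives $q=f(a)=0$, a
contradiction.

Choose a linear map $L\colon\R^{d+2}\to\R^d$ such that $L(v)=0$ and $(L,\ell)$ is
onto $\R^{d+1}$. The continuous map $P=L/\ell$ sends $\{\ell>0\}$ onto $\R^d$ and
segments onto segments. It is unchanged by positive scaling and by adding
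multiples of $v$, so $P(\inte C)=\R^d$ by \eqref{cone}. Hence
$u\mapsto P(f(bu))$, $0\le u<1$, is the required surjection.
\end{proof}

\end{document}
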